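\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}[1]{\mathbf{L}^{#1}}
\newcommand{\Ck}[1]{\mathbf{C}^{#1}}
\newcommand{\Wp}[1]{\mathbf{W}^{1,#1}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dv}{Div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tv}{TV}

\begin{document}

\title{A Short Proof of Well Posedness for\\ Individuals Interacting with a Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
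\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Colombo and L\'ecureux-Mercier on existence, uniqueness and stability for a multidimensional scalar conservation law coupled with ordinary differential equations. It rests on one Gr\"onwall estimate in the doubled variables, for a kernel whose width is proportional to the distance between two fluxes. No bound on the total variation at positive times is needed, and the only result on conservation laws that we quote is Kru\v zkov's existence theorem. An example shows that one hypothesis has to be read as in the original proof, since in its printed form uniqueness fails.
\end{abstract}

\section{Introduction}

A piper followed by rats, dogs circling a herd and a hawk diving into a flock have a common structure: a few agents steer a population large enough to be treated as a density, and they react to it in turn. Colombo and L\'ecureux-Mercier~\cite{CLM} model these situations by a conservation law for the density, coupled with ordinary differential equations for the agents. Their main result, \cite[Theorem~2.2]{CLM}, gives a unique global solution, with Lipschitz dependence on the initial data and on the equations.

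The difficult point is the dependence of an entropy solution on a flux that varies in space. For fluxes of product form, estimates of this kind are in~\cite{CK,KR}, and they presuppose a bound on the total variation of the solution. In~\cite{CMR}, refined in~\cite{LM}, such a bound is proved for general fluxes, and the dependence on the flux is then derived from it in a second theorem. The proof in~\cite{CLM} quotes both theorems. It continues with a stability lemma for the ordinary differential equation, a contraction for short times and two continuation arguments. Later results do not remove the total variation step. The stability theorem of~\cite{MRS} assumes $\BV$ solutions, in order to apply a chain rule, and the abstract coupling theorem of~\cite{CGT} takes the stability of each component as a hypothesis.

The system in question is
\begin{equation}\label{eq:system}
\left\{
\begin{array}{l}
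\partial_t\rho+\Dv_x f\big(t,x,\rho,p(t)\big)=0\\[2pt]
\dot p=\varphi\big(t,p,(A\rho(t))(p)\big)\\[2pt]
\rho(0)=\bar\rho,\qquad p(0)=\bar p ,
\end{array}
\right.
\end{equation}
where $\rho(t,x)\in[0,R]$ is the density at $x\in\R^N$, the vector $p(t)\in\R^{N_p}$ is the state of the agents and $A$ is an averaging operator.

Our proof compares two densities through
\begin{equation}\label{eq:D}
D_\eps(u,v)=\iint\omega_\eps(x-y)\,|u(x)-v(y)|\dd x\dd y ,
\qquad
\omega_\eps(z)=\frac{c_N\,\eps^2}{(\eps+|z|)^{N+2}} ,
\end{equation}
with $c_N$ chosen so that $\int\omega_\eps=1$. If the characteristic speeds of two equations are $L$-Lipschitz in space and differ by at most $a$, doubling the variables produces the factor $(L|z|+a)\,|\nabla\omega_\eps(z)|$. For $\eps$ of order $a$, this is at most a constant times $\omega_\eps(z)$, so Gr\"onwall's lemma applies to $D_\eps$ itself. The triangle inequality then gives the Lipschitz estimate in $\Lp1$. This one computation takes the place of both theorems quoted from~\cite{CMR,LM}. After it, a single integral inequality for the path $p$ yields existence, uniqueness and stability on any time interval.

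The ingredients have precedents. The doubling of variables is Kru\v zkov's~\cite{K}. Keeping $\eps$ positive and choosing it at the end is Kuznetsov's method~\cite{Kuz}, see also~\cite{BP}. The closest argument we know is that of Ben Belgacem and Jabin~\cite{BJ}, who prove compactness by a Gr\"onwall estimate for a single solution, with the kernel $(\eps+|z|)^{-N}$. The total variation bound in~\cite{CMR} also passes through $D_\eps(u,u)$, with a compactly supported kernel and $\eps\to0$. A length scale equal to the distance between two vector fields is used for flows and linear continuity equations in~\cite{CDL,S}. What we add is the observation that, with the kernel in~\eqref{eq:D} and two different solutions, these ideas give Lipschitz dependence on a general flux directly.

Section~\ref{sec:results} states the theorem and the lemma behind it. Section~\ref{sec:examples} shows by examples why two expressions printed in~\cite{CLM} cannot be taken literally. The proofs are in Section~\ref{sec:tech}.

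\section{Notation and Analytical Results}\label{sec:results}

The time interval $I$ is either $[0,T_{\max}]$ or $[0,+\infty[$, and $R>0$ is fixed. We write $\norm{\cdot}_1$ for the norm in $\Lp1(\R^N)$. The operators $\dv$ and $\nabla$ act on the space variable at fixed density, whereas $\Dv$ is the distributional divergence of a composite function. The hypotheses are numbered as in~\cite{CLM}, and all our references to that paper are to its arXiv version.

\medskip
\noindent\textbf{The flux.} We say that $f\colon I\times\R^N\times[0,R]\times\R^{N_p}\to\R^N$ satisfies \textbf{(f)} if
\begin{description}
\item[(f.1)] $f$ is of class $\Ck2$;
\item[(f.2)] $f$ vanishes for $\rho=0$ and for $\rho=R$;
\end{description}
and if, for each $T\in I$ and each compact $K\subset\R^{N_p}$, there is a constant $C_f$ such that
\begin{description}
\item[(f.3)] $|\partial_\rho f|<C_f$ and $|\dv f|<C_f$ on $\Omega=[0,T]\times\R^N\times[0,R]\times K$;
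\item[(f.4)] $|\nabla\partial_\rho f|<C_f$ on $\Omega$;
\item[(f.5)] $\int_I\int_{\R^N}\sup_{\rho\in[0,R],\,p\in K}|\nabla\dv f|\dd x\dd t<C_f$;
\item[(f.6)] $\int_I\int_{\R^N}\sup_{\rho\in[0,R],\,p\in K}|\dv f|\dd x\dd t<C_f$;
\item[(f.7)] $|\nabla_p\partial_\rho f|<C_f$ on $\Omega$, and $\int_{\R^N}\sup_{\rho\in[0,R]}|\nabla_p\dv f|\dd x<C_f$ for $t\in[0,T]$, $p\in K$.
\end{description}

\noindent\textbf{The agents.} The average and the speed law are subject to the following conditions.
\begin{description}
\item[(A)] $A\colon\Lp1(\R^N;\R)\to\Wp\infty(\R^{N_p};\R^{N_r})$ is linear, with operator norm $\norm A\le C_A$.
\item[($\boldsymbol\varphi$)] $\varphi\colon I\times\R^{N_p}\times\R^{N_r}\to\R^{N_p}$ is measurable in $t$, and there is $C_\varphi\in\Lp1(I;\R^+)$ such that, for a.e.~$t$ and all $p,p',r,r'$,
\[
|\varphi(t,p,r)-\varphi(t,p',r')|\le C_\varphi(t)\big(|p-p'|+|r-r'|\big),
\qquad
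|\varphi(t,p,r)|\le C_\varphi(t)\big(1+|p|\big).
\]
\end{description}

Recall from~\cite{K} that a bounded function $u$ is a \emph{Kru\v zkov solution} with flux $g=g(t,x,\rho)$ and datum $\bar u$ if $u(t)\to\bar u$ in $\Lp1_{\mathrm{loc}}$ as $t\to0$ outside a null set and if, for every density value $k$,
\begin{equation}\label{eq:entropy}
\partial_t|u-k|+\Dv_x\Big[\sgn(u-k)\big(g(t,x,u)-g(t,x,k)\big)\Big]\le-\sgn(u-k)\,\dv g(t,x,k)
\end{equation}
in the sense of distributions.

\begin{definition}\label{def:sol}
A solution to~\eqref{eq:system} consists of $\rho\in\Ck0\big(I;\Lp1(\R^N;[0,R])\big)$ and of an absolutely continuous $p\colon I\to\R^{N_p}$, with $\dot p\in\Lp1(I)$, such that $(\rho,p)(0)=(\bar\rho,\bar p)$, the density $\rho$ is a Kru\v zkov solution with flux $f(t,x,\rho,p(t))$, and the equation for $p$ holds for a.e.~$t$.
\end{definition}

Given two sets of data $(f_i,\varphi_i,A_i,\bar\rho_i,\bar p_i)$, $i=1,2$, put $M=\max_i\norm{\bar\rho_i}_1$ and
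\[
K_t=\Big\{p\in\R^{N_p}\colon 1+|p|\le\big(1+\max_i|\bar p_i|\big)\,e^{\int_0^tC_\varphi}\Big\},
\qquad
B=\big\{r\in\R^{N_r}\colon|r|\le C_AM\big\}.
\]
Their distance up to time $t$ is
\begin{align*}
E(t)={}&\norm{\bar\rho_1-\bar\rho_2}_1+|\bar p_1-\bar p_2|+\norm{A_1-A_2}+\norm{\varphi_1-\varphi_2}_{\Lp\infty([0,t]\times K_t\times B)}\\
&+\sup_{[0,t]\times\R^N\times[0,R]\times K_t}|\partial_\rho(f_1-f_2)|
+\int_{\R^N}\sup_{[0,t]\times[0,R]\times K_t}|\dv(f_1-f_2)|\dd x .
\end{align*}

\begin{theorem}[{\cite[Theorem~2.2]{CLM}}]\label{thm:main}
Assume \textbf{(f)}, \textbf{(A)} and \textbf{($\boldsymbol\varphi$)}. For every $\bar\rho\in(\Lp1\cap\BV)(\R^N;[0,R])$ and $\bar p\in\R^{N_p}$, problem~\eqref{eq:system} has exactly one solution, defined on the whole of $I$.

If two sets of data satisfy these assumptions with the same $I,R,C_f,C_A,C_\varphi$, then their solutions satisfy, for all $t\in I$,
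\begin{equation}\label{eq:stab}
\begin{aligned}
\norm{(\rho_1-\rho_2)(t)}_1&\le\norm{\bar\rho_1-\bar\rho_2}_1+\mathcal K(t)\,E(t),\\
|(p_1-p_2)(t)|&\le|\bar p_1-\bar p_2|+\mathcal K(t)\,E(t).
\end{aligned}
\end{equation}
Here $\mathcal K\in\Ck0(I;\R^+)$ satisfies $\mathcal K(0)=0$ and depends only on $N$, $C_f$, $C_A$, $C_\varphi$, $M$, $\max_i|\bar p_i|$ and $\tv(\bar\rho_1)$.
\end{theorem}

\begin{remark}\label{rem:reading}
Once $E$ is written out, \eqref{eq:stab} gives the two inequalities of~\cite{CLM}. Our wording departs from the printed one in three places, and in each the literal statement is false.
\begin{enumerate}
\item In~\cite{CLM}, the integral in \textbf{(f.7)} is printed for each fixed $\rho$. The proof there uses it with the supremum over both $\rho$ and $p$ inside the integral, see \cite[Lemma~2.3 and~(4.1)]{CLM}. Our \textbf{(f.7)} therefore asks no more than that proof does. Under the printed condition, existence survives but uniqueness does not, see Proposition~\ref{prop:weak}.
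\item The ball $B$ replaces the interval $[0,C_A]$, which need not contain the averages, see \S~\ref{subs:range}.
\item For $I=[0,+\infty[$ we ask for $\dot p\in\Lp1(I)$ instead of $p\in\Wp1(I)$, which would exclude an agent at rest away from the origin. For bounded $I$ the two requirements coincide.
\end{enumerate}
\end{remark}

All that we need about the conservation law is contained in the next lemma. Fix $T,L>0$. Call a flux $g\colon[0,T]\times\R^N\times[0,R]\to\R^N$ \emph{admissible} if it vanishes for $\rho=0$ and $\rho=R$, is continuous together with its derivatives of order at most $2$ in $(x,\rho)$, and satisfies
\[
|\partial_\rho g|,\ |\nabla\partial_\rho g|,\ |\partial_\rho\dv g|\le L,
\qquad
\int_0^T\!\!\int_{\R^N}\sup_\rho|\nabla\dv g|\dd x\dd t\le L .
\]

\begin{lemma}\label{lem:key}
For an admissible $g$ and $\bar u\in(\Lp1\cap\BV)(\R^N;[0,R])$ there is exactly one Kru\v zkov solution $u$ with values in $[0,R]$. It belongs to $\Ck0([0,T];\Lp1)$ and $\norm{u(t)}_1\le\norm{\bar u}_1$. Let $v$ be the solution for a second such pair $(h,\bar v)$, and set
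\[
a=\sup|\partial_\rho(g-h)|,
\qquad
b=\int_0^T\!\!\int_{\R^N}\sup_\rho|\dv(g-h)|\dd x\dd t .
\]
Then
\begin{equation}\label{eq:key}
\norm{(u-v)(T)}_1\le e^{(N+3)(LT+\sqrt T)}\Big(\norm{\bar u-\bar v}_1+2N\big(\tv(\bar u)+L\big)\sqrt T\,a+b\Big).
\end{equation}
\end{lemma}

\section{Examples}\label{sec:examples}

This section justifies Remark~\ref{rem:reading}. It plays no role in the proof of Theorem~\ref{thm:main}.

\subsection{Two Solutions with the Same Datum}\label{subs:two}

The condition printed in~\cite{CLM} is
\begin{description}
\item[(f.7*)] $|\nabla_p\partial_\rho f|<C_f$ on $\Omega$, and $\int_{\R^N}|\nabla_p\dv f|\dd x<C_f$ for $t\in[0,T]$, $\rho\in[0,R]$, $p\in K$.
\end{description}
If $f$ vanishes for $x$ outside a compact set, both \textbf{(f.7)} and \textbf{(f.7*)} follow from \textbf{(f.1)}. In general, \textbf{(f.7*)} controls one density level at a time, whereas a solution can occupy infinitely many levels at once.

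Take $N=N_p=N_r=1$ and $R=2$. Let $\zeta$ be smooth, $1$-periodic and zero near the integers, with $\int_0^1|\zeta'|=1$. Put $m=\max|\zeta'|\ge1$ and $I=[0,1/(4m)]$. Let $\psi\colon\R\to[0,1]$ be smooth, supported in $]-1/2,1/2[$ and equal to $1$ on $[-1/4,1/4]$. For integers $k\ge1$ set $J_k=[2k,2k+1]$ and
\[
\zeta_k(x)=k^{-3}\zeta(k^3x)\,\mathbf 1_{J_k}(x),
\qquad
\psi_k(\rho)=\psi(k^3\rho-k),
\qquad
\theta_k(p)=k^{-5}\tanh(k^5p).
\]
Choose $\bar p=0$ and a smooth $\bar\rho\in(\Lp1\cap\BV)(\R;[0,1])$ equal to $k^{-2}$ on each $J_k$. With $A\rho$ regarded as a constant function of $p$, define
\begin{equation}\label{eq:example}
\begin{gathered}
f=\sum_k\zeta_k(x)\,\psi_k(\rho)\,\theta_k(p),
\qquad
A\rho=-\sum_k\int_{J_k}\rho\,\sgn\zeta_k'\dd x,\\
\varphi(t,p,r)=\max\big\{-1,\min\{1,r-A\bar\rho\}\big\}.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:weak}
If \textbf{(f.7)} is replaced by \textbf{(f.7*)} in Theorem~\ref{thm:main}, a solution on $I$ still exists. However, the data~\eqref{eq:example} satisfy these weaker assumptions and admit two distinct solutions.
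\end{proposition}

\subsection{The Range of the Averages}\label{subs:range}

Let $N_p=N_r=1$, $I=[0,1]$, $f=0$ and $A\rho=\int\rho$, so that $C_A=1$. Suppose that $\int\bar\rho=2$. The laws $\varphi_1=0$ and $\varphi_2=\min\{1,(r-1)^+\}$ agree for $r\in[0,C_A]$, and yet $p_2(t)-p_1(t)=t$. So~\eqref{eq:stab} fails with $[0,C_A]$ in place of $B$. On the other hand, our proof of~\eqref{eq:stab} evaluates $\varphi_1-\varphi_2$ only at the averages $(A_1\rho_1(t))(p_1(t))$. Hence $[0,C_A]$ may be used whenever it contains them.

\section{Technical Details}\label{sec:tech}

We quote the following existence result, see \cite[Theorem~5 and \S~5, Remark~4]{K} or \cite[Theorem~2.1]{LM}.

\begin{theorem}[Kru\v zkov]\label{thm:K}
Let $g\colon[0,T]\times\R^N\times\R\to\R^N$ be continuous, with continuous derivatives $\partial_\rho g$, $\nabla g$, $\nabla\partial_\rho g$, $\nabla^2g$, and with $\partial_\rho g$, $\dv g$, $\partial_\rho\dv g$ bounded. Then a Kru\v zkov solution exists for every $\bar u\in\Lp\infty(\R^N)$.
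\end{theorem}

The kernel in~\eqref{eq:D} satisfies
\begin{equation}\label{eq:kernel}
(\eps+|z|)\,|\nabla\omega_\eps(z)|=(N+2)\,\omega_\eps(z),
\qquad
\int_{\R^N}|z|\,\omega_\eps(z)\dd z=N\eps .
\end{equation}
The second identity holds because the integrals of $s^N(1+s)^{-N-2}$ and $s^{N-1}(1+s)^{-N-2}$ over $s>0$ are $\frac1{N+1}$ and $\frac1{N(N+1)}$. The triangle inequality and the bound $\norm{u(\cdot+z)-u}_1\le|z|\tv(u)$ give
\begin{equation}\label{eq:triangle}
D_\eps(u,v)\le\norm{u-v}_1+N\eps\tv(u),
\qquad
\norm{u-v}_1\le D_\eps(u,v)+D_\eps(u,u).
\end{equation}
The first of these will be used only at $t=0$.

Below we test against Lipschitz weights without compact support. In each case the weight times the flux is integrable, so this is justified by inserting a cutoff $\chi(\cdot/n)$, whose gradient is $O(1/n)$, and letting $n\to\infty$.

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:key}}]
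\textbf{1.~Existence and Mass.}
Extend $g$ to an odd, $2R$-periodic function of $\rho$. Since $g$ vanishes at $0$ and $R$, Theorem~\ref{thm:K} applies and provides a solution $u$. By~\eqref{eq:entropy} with $k=0$ and $k=R$, both
\[
w=|u|\qquad\text{and}\qquad w=|u|+|u-R|-R=2\operatorname{dist}(u,[0,R])
\]
satisfy an inequality $\partial_tw+\Dv_x q\le0$ with $|q|\le Lw$. Testing it with $e^{-\delta|x|}$, we get $\int w(t)\,e^{-\delta|x|}\dd x\le e^{L\delta t}\int w(0)\dd x$. As $\delta\to0$, this shows that $\norm{u(t)}_1\le\norm{\bar u}_1$ and $0\le u(t)\le R$ for a.e.~$t$. The mass bound holds likewise for any solution with values in $[0,R]$. From now on, $u$ and $v$ are any such solutions for $(g,\bar u)$ and $(h,\bar v)$.

\smallskip
\noindent\textbf{2.~The Estimate on $D_\eps$.}
Write~\eqref{eq:entropy} for $u=u(t,x)$ with $k=v(s,y)$, write it for $v=v(s,y)$ with $k=u(t,x)$, and add. With $\sigma=\sgn(u-v)$ we obtain
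\begin{equation}\label{eq:doubled}
(\partial_t+\partial_s)|u-v|+\Dv_xG+\Dv_yH\le Z,
\end{equation}
where
\begin{gather*}
G=\sigma\big(g(t,x,u)-g(t,x,v)\big),\qquad H=\sigma\big(h(s,y,u)-h(s,y,v)\big),\\
Z=\big|\dv g(t,x,v)-\dv h(s,y,u)\big|.
\end{gather*}
Use test functions $\Phi(t,x,y)\,\eta_n(t-s)$, where $\eta_n$ are mollifiers, and note that $\partial_t+\partial_s$ annihilates $\eta_n(t-s)$. The expressions $G,H,Z$ are continuous in all their arguments and Lipschitz in $(u,v)$, and translations are continuous in $\Lp1_{\mathrm{loc}}$. As $n\to\infty$ we therefore get~\eqref{eq:doubled} with $s=t$ and with $\partial_t$ in place of $\partial_t+\partial_s$.

Now test with $\omega_\eps(x-y)$, which Step~1 allows since $|G|,|H|\le L(u+v)$. The bounded function $D(t)=D_\eps(u(t),v(t))$ satisfies, for a.e.~$t$,
\[
D(t)\le D_\eps(\bar u,\bar v)+\int_0^t\!\!\iint\Big(\nabla\omega_\eps(x-y)\cdot(G-H)+\omega_\eps(x-y)\,Z\Big)\dd x\dd y\dd\tau .
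\]
Omitting the time variable, we have
\begin{align*}
|G-H|&=\Big|\int_v^u\big(\partial_\rho g(x,k)-\partial_\rho h(y,k)\big)\dd k\Big|\le\big(L|x-y|+a\big)\,|u-v|,\\
Z&\le L|u-v|+|x-y|\int_0^1\sup_\rho\big|\nabla\dv g\big(y+\lambda(x-y),\rho\big)\big|\dd\lambda+\sup_\rho|\dv(g-h)(y,\rho)| .
\end{align*}
By~\eqref{eq:kernel}, the terms containing $|u-v|$ contribute at most $(N+3)(L+a/\eps)\int_0^tD$. In the variables $y$ and $z=x-y$, the other two are seen to contribute at most $N\eps L$ and $b$. Gr\"onwall's lemma and the first inequality in~\eqref{eq:triangle} give, for a.e.~$t\in[0,T]$,
\begin{equation}\label{eq:Duv}
D_\eps\big(u(t),v(t)\big)\le e^{(N+3)(L+a/\eps)T}\Big(\norm{\bar u-\bar v}_1+N\eps\big(\tv(\bar u)+L\big)+b\Big).
\end{equation}
In the particular case $h=g$, $v=u$, this reads
\begin{equation}\label{eq:Duu}
D_\eps\big(u(t),u(t)\big)\le e^{(N+3)LT}\,N\eps\big(\tv(\bar u)+L\big).
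\end{equation}

\smallskip
\noindent\textbf{3.~Conclusion.}
Continuity in time follows by mollification, as in~\cite{K}. By~\eqref{eq:Duu}, $\norm{u(t)-\omega_\eps*u(t)}_1\le C\eps$. By~\eqref{eq:entropy} with $k=0,R$, the function $u$ is a weak solution, so
\[
\norm{\partial_t(\omega_\eps*u)}_1\le\norm{\nabla\omega_\eps}_1\,L\norm{\bar u}_1\le C/\eps .
\]
Thus $\norm{u(t)-u(s)}_1\le2C\eps+C|t-s|/\eps$ for all rational $\eps>0$ and all $s,t$ in a set of full measure containing $0$. Hence $u$ has a representative in $\Ck0([0,T];\Lp1)$, and so has $v$. Then~\eqref{eq:Duv} and~\eqref{eq:Duu} hold at $t=T$. Adding them and using~\eqref{eq:triangle},
\begin{equation}\label{eq:free}
\norm{(u-v)(T)}_1\le e^{(N+3)(L+a/\eps)T}\Big(\norm{\bar u-\bar v}_1+2N\eps\big(\tv(\bar u)+L\big)+b\Big).
\end{equation}
Choose $\eps=a\sqrt T$, or let $\eps\to0$ if $a=0$. This proves~\eqref{eq:key}. Applied on each $[0,t]$ with $(h,\bar v)=(g,\bar u)$, it also proves uniqueness.
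\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Fix $T\in I$ and two sets of data, possibly equal. Let $C_f$ correspond to $T$ and $K_T$. Constants $C$ depend only on $T$ and on the quantities listed in the statement.

\smallskip
\noindent\textbf{1.~Reduction to the Path.}
Let $X$ be the set of continuous paths $\pi$ on $[0,T]$ with $\pi(t)\in K_t$ for all $t$. For $\pi\in X$, the flux $f_i(t,x,\rho,\pi(t))$ is admissible with $L=NC_f$, by \textbf{(f.1)}--\textbf{(f.5)}. Call $S_i\pi$ the solution with datum $\bar\rho_i$ given by Lemma~\ref{lem:key}, and set
\[
(\mathcal T_i\pi)(t)=\bar p_i+\int_0^t\varphi_i\Big(s,\pi(s),\big(A_i(S_i\pi)(s)\big)(\pi(s))\Big)\dd s .
\]
The last argument of $\varphi_i$ is continuous in $s$, so the integrand is measurable. Its norm is at most $C_\varphi(s)(1+|\pi(s)|)$, which does not exceed the derivative of the radius of $K_s$. Hence $\mathcal T_i$ maps $X$ into $X$, and each fixed point $p$ gives a solution $(S_ip,p)$ on $[0,T]$. Conversely, if $(\rho,p)$ is a solution, then $p\in X$ by Gr\"onwall's lemma and $\rho=S_ip$ by Lemma~\ref{lem:key}, so that $p=\mathcal T_ip$.

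\smallskip
\noindent\textbf{2.~An Integral Inequality.}
Let $\pi_1,\pi_2\in X$ and $d(t)=\max_{[0,t]}|\pi_1-\pi_2|$. Apply Lemma~\ref{lem:key} on $[0,t]$ to the two corresponding fluxes, whose difference is
\[
(f_1-f_2)(\cdot,\pi_1)+\int_0^1\nabla_pf_2\big(\cdot,\pi_2+\lambda(\pi_1-\pi_2)\big)\,(\pi_1-\pi_2)\dd\lambda .
\]
By \textbf{(f.7)}, both $a$ and $b/t$ are at most $E(t)+C_f\,d(t)$. The exponential in~\eqref{eq:key} is at most $1+C\sqrt t$, and so
\begin{equation}\label{eq:S}
\norm{(S_1\pi_1-S_2\pi_2)(t)}_1\le\norm{\bar\rho_1-\bar\rho_2}_1+C\sqrt t\,\big(E(t)+d(t)\big).
\end{equation}
By \textbf{(A)}, the averages $r_i=\big(A_i(S_i\pi_i)(t)\big)(\pi_i(t))$ lie in $B$ and satisfy
\[
|r_1-r_2|\le M\norm{A_1-A_2}+C_A\norm{(S_1\pi_1-S_2\pi_2)(t)}_1+C_AM\,d(t)\le C\big(E(t)+d(t)\big).
\]
Moreover, $|\varphi_1(t,\pi_1,r_1)-\varphi_2(t,\pi_2,r_2)|\le E(t)+C_\varphi(t)\big(d(t)+|r_1-r_2|\big)$ for a.e.~$t$. Setting $\Gamma(t)=C\int_0^t(1+C_\varphi)$, we conclude that
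\begin{equation}\label{eq:T}
\max_{[0,t]}|\mathcal T_1\pi_1-\mathcal T_2\pi_2|\le|\bar p_1-\bar p_2|+\int_0^t\Gamma'(s)\,\big(E(s)+d(s)\big)\dd s .
\end{equation}

\smallskip
\noindent\textbf{3.~Existence and Uniqueness.}
Let the two sets of data coincide, so that $E=0$. The set $X$ is complete for Bielecki's weighted norm $\max_te^{-2\Gamma(t)}|\pi(t)|$, see~\cite{B}. Since $\int_0^t\Gamma'e^{2\Gamma}\le\frac12e^{2\Gamma(t)}$, inequality~\eqref{eq:T} makes $\mathcal T_1$ a contraction of ratio $1/2$. There is thus exactly one solution on each $[0,T]$, hence on $I$. Finally, $\dot p\in\Lp1(I)$ because $C_\varphi\in\Lp1(I)$ and the balls $K_t$ are uniformly bounded.

\smallskip
\noindent\textbf{4.~Stability.}
Take $\pi_i=p_i=\mathcal T_ip_i$ and fix $t\le T$ with $E(t)$ finite. Since $E$ is nondecreasing, \eqref{eq:T} and Gr\"onwall's lemma, applied to $s\mapsto E(t)+d(s)$, give
\[
E(t)+d(t)\le\big(E(t)+|\bar p_1-\bar p_2|\big)\,e^{\Gamma(t)} .
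\]
As $|\bar p_1-\bar p_2|\le E(t)$, this bound and~\eqref{eq:S} yield~\eqref{eq:stab} on $[0,T]$ with
\[
\mathcal K(t)=2\big(e^{\Gamma(t)}-1\big)+2C\sqrt t\,e^{\Gamma(t)} .
\]
If $I$ is bounded, take $T=T_{\max}$. Otherwise, replace $C$ in $\Gamma$ and $\mathcal K$ by a continuous function of $t$ that exceeds, on each $[n-1,n]$, the constants obtained for $T=n$.
\end{proof}

\begin{remark}
We do not recover the explicit constants of~\cite{CMR,LM}, which are not part of Theorem~\ref{thm:main}. The factor $\sqrt t$, however, is only a convenience. Let $w$ be the solution with flux $h$ and datum $\bar u$. Using~\eqref{eq:free} for $u-w$ with $\eps=aT$, and for $w-v$ with $\eps\to0$, one gets~\eqref{eq:S}, and hence $\mathcal K$, with $t$ in place of $\sqrt t$.
\end{remark}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:weak}}]
\textbf{1.~Existence.}
Step~1 of the previous proof does not use \textbf{(f.7)}. Define $X$, $S$ and $\mathcal T$ as there, but on the whole of $I$, with the topology of locally uniform convergence. The set $X$ is closed and convex, and $\mathcal T(X)$ is bounded and equicontinuous. Let $\pi_n\to\pi$ in $X$, and apply Lemma~\ref{lem:key} on $[0,t]$ to the corresponding fluxes. Then $a\to0$ by the first bound in \textbf{(f.7*)}, and $b\to0$ by \textbf{(f.1)}, \textbf{(f.6)} and dominated convergence. So $(S\pi_n)(t)\to(S\pi)(t)$ in $\Lp1$ for each $t$, and $\mathcal T\pi_n\to\mathcal T\pi$, again by dominated convergence. The Schauder--Tychonoff theorem provides a fixed point.

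\smallskip
\noindent\textbf{2.~The Example Satisfies the Assumptions.}
Conditions \textbf{(A)} and \textbf{($\boldsymbol\varphi$)} hold with $C_A=C_\varphi=1$. The supports of the $\psi_k$ lie in $]0,2[$, and they are disjoint because $k^{-2}-(k+1)^{-2}\ge\frac12k^{-3}+\frac12(k+1)^{-3}$. The sum defining $f$ is locally finite in $x$, so \textbf{(f.1)} and \textbf{(f.2)} hold. The flux vanishes outside the intervals $J_k$, and on $J_k$ we have, uniformly in $\rho$ and $p$,
\[
|\partial_\rho f|+|\partial_xf|=O(k^{-5}),
\qquad
|\partial_x\partial_\rho f|+|\partial_x^2f|=O(k^{-2}),
\qquad
|\partial_p\partial_\rho f|=O(1).
\]
This gives \textbf{(f.3)}--\textbf{(f.6)} and the first bound in \textbf{(f.7*)}. For the second, $\norm{\zeta_k'}_1=1$ and $0\le\theta_k'\le1$ imply $\int_\R|\partial_p\partial_xf|\dd x\le\sum_k\psi_k(\rho)\le1$.

\smallskip
\noindent\textbf{3.~Two Solutions.}
For a continuous path $p$, set
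\[
\rho(t,x)=\bar\rho(x)-\sum_k\zeta_k'(x)\int_0^t\theta_k\big(p(s)\big)\dd s .
\]
On $I\times J_k$ we have $|\rho-k^{-2}|\le k^{-5}/4$, whence $\psi_k(\rho)=1$. So $\rho\in\Ck0\big(I;\Lp1(\R;[0,2])\big)$ is a classical solution of the conservation law, and therefore a Kru\v zkov solution. The function $F=\sum_k\theta_k$ is continuous, with $|F|<2$, and
\[
A\rho(t)-A\bar\rho=\int_0^tF\big(p(s)\big)\dd s\in[-1,1].
\]
Thus $(\rho,p)$ solves~\eqref{eq:system} as soon as $\ddot p=F(p)$ and $p(0)=\dot p(0)=0$.

One such path is $p\equiv0$. To find another, keep only the terms with $k\le q^{-1/5}$ in $F(q)$. For $0<q\le1$, the concavity of $\tanh$ on $[0,1]$ gives
\[
F(q)\ge(\tanh1)\,q\,\lfloor q^{-1/5}\rfloor\ge\tfrac12(\tanh1)\,q^{4/5}.
\]
Hence $W(q)=2\int_0^qF$ satisfies $W(q)\ge c\,q^{9/5}$ on $[0,1]$, with $c>0$, and $0<W(q)\le4q$ for all $q>0$. The relation $t=\int_0^{p(t)}W(q)^{-1/2}\dd q$ therefore defines a path that is positive for all $t>0$. It satisfies $p(0)=0$ and $\dot p=\sqrt{W(p)}$, so that $\dot p(0)=0$ and $\ddot p=F(p)$.
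\end{proof}

\end{document}
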